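\documentclass[11pt]{amsart}
\usepackage{amsfonts, amssymb, amsmath}
\usepackage[hidelinks]{hyperref}
\usepackage[left=22.5mm,right=22.5mm,top=38mm,bottom=34mm]{geometry}

\newcommand{\spa}{\medskip}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zp}{{\mathbb{Z}_{p}}}
\newcommand{\Qp}{{\mathbb{Q}_{p}}}
\newcommand{\QZ}{\mathbb{Q}_p/\mathbb{Z}_p}
\newcommand{\Qpbar}{{\bar{\mathbb{Q}}_{p}}}
\newcommand{\Qlbar}{{\bar{\mathbb{Q}}_{\ell}}}
\newcommand{\kbar}{{\bar{k}}}
\newcommand{\ks}{{k_s}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\crys}{{\mathrm{crys}}}
\newcommand{\abs}{{\mathrm{abs}}}
\newcommand{\der}{{\mathrm{der}}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Br}{\mathrm{Br}}
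\newcommand{\NS}{\mathrm{NS}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\ip}{[\tfrac{1}{p}]}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\newtheorem{theo}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemm}[subsection]{Lemma}
\newtheorem{coro}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[subsection]{Example}
\numberwithin{equation}{subsection}
\begin{document}

\title{The $p$-primary torsion of Brauer groups over separably closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a finitely generated field of characteristic $p>0$ with separable closure $\ks$. For a large class of abelian varieties $A$ over $k$, we prove that the $p^\infty$-torsion of the whole group $\Br(A_\ks)$ is bounded, and that the Tate conjecture for $p$-divisible groups holds over $\ks$. No Galois invariants are taken. The class contains the abelian varieties with a totally degenerate reduction and those with $\End(A_\kbar)=\Z$ which do not have potentially good reduction everywhere. We deduce this from a formula for the divisible part of the group of flat classes defined over $\ks$, valid for every smooth projective variety and in every degree and weight. For an arbitrary abelian variety, the formula computes the corank of $\Br(A_\ks)[p^\infty]$ from the $\ell$-adic Galois representation.
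\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this article is the boundedness of the $p$-primary torsion of Brauer groups in characteristic $p$. Let $A$ be an abelian variety over a finitely generated field $k$ of characteristic $p>0$, and let $\ks\subseteq\kbar$ be a separable and an algebraic closure. Skorobogatov and Zarhin \cite{SZ08} proved finiteness theorems for the prime-to-$p$ part of $\Br(A_\ks)^{\Gamma_k}$ and asked what happens at $p$. D'Addezio \cite{DA24} showed that the $p$-primary part has finite exponent, by deducing a flat Tate conjecture from de Jong's isomorphism $\End(A)_\Zp\simeq\End(A[p^\infty])$, \cite[Thm. 2.6]{deJ98}. Lazda and Skorobogatov \cite{LS24} treated K3 surfaces, and Li and Qin \cite{LQ24} extended the boundedness to smooth projective varieties satisfying the Tate conjecture for divisors.

\spa

All these results concern classes which are fixed by the Galois group $\Gamma_k$. At a prime $\ell\neq p$ this is unavoidable, since $\Br(A_\ks)[\ell^\infty]\simeq(\Q_\ell/\Z_\ell)^{b_2-\rho}$. We show that at $p$ one can often dispense with the Galois group altogether.

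By a \textit{place} of a finitely generated field we mean the valuation attached to a prime divisor of a normal model. An abelian variety over $\ks$ \textit{degenerates} if it descends to a finite separable extension of $k$ having a place at which the reduction is semi-abelian with non-zero toric part. It \textit{degenerates totally} if this reduction can be taken to be a torus.

\begin{theo}[Theorem \ref{main:t}]\label{i-main:t}
Let $A$ be an abelian variety over a finitely generated field $k$ of characteristic $p>0$. Suppose that one of the following conditions holds.
\begin{itemize}
\item[(a)] Every simple factor of $A_\ks$ degenerates, and the centre of $\End(A_\ks)_\Q$ is a product of totally real fields.
\item[(b)] The abelian variety $A_\ks$ degenerates totally.
\end{itemize}
Then $\Br(A_\ks)[p^\infty]$ has finite exponent, and it is finite if $H^2(A_\kbar,W\calO)$ is a finite $W(\kbar)$-module. Moreover, the natural map
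$$\End(A_\ks)_\Zp\to\End(A_\ks[p^\infty])$$
is an isomorphism.
\end{theo}

Condition (a) holds for every product of non-isotrivial elliptic curves and for every degenerating $A$ with $\End(A_\kbar)=\Z$. Under (b) the variety is ordinary, so that $\Br(A_\ks)[p^\infty]$ is a finite group. In both cases the theorems of D'Addezio and de Jong hold over a separably closed field. In particular, one power of $p$ kills the $p$-primary part of the transcendental Brauer group of $A_{k'}$ for all finite separable extensions $k'/k$ simultaneously. One cannot pass further to $\kbar$, where even Galois-fixed classes may be infinitely $p$-divisible, \cite[Cor. 6.7]{DA24}.

\spa

Some hypothesis is needed in Theorem \ref{i-main:t}, and for an arbitrary abelian variety we determine exactly what happens. Fix a prime $\ell\neq p$ and a field isomorphism $\iota:\Qlbar\to\Qpbar$. The \textit{$\iota$-slopes} of an irreducible constituent of $H^2(A_\kbar,\Qlbar(1))$ are the normalised $p$-adic valuations of its Frobenius eigenvalues at a general closed point of a model of $k$ (see \S\ref{l-adic:ss}).

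\begin{theo}[Theorem \ref{formula:t}]\label{i-formula:t}
Let $A$ be any abelian variety over $k$, and enlarge $k$ so that the $\ell$-adic monodromy group of $A$ is connected. Then $\Br(A_\ks)[p^\infty]$ is the direct sum of a group of finite exponent and $(\QZ)^c$, where $c$ is the total multiplicity of the $\iota$-slope $0$ in those non-trivial irreducible constituents of $H^2(A_\kbar,\Qlbar(1))$ which have no negative $\iota$-slope.
\end{theo}

Behind these statements there is a theorem about all smooth projective varieties $X$ over $k$. Put $\Z/p^n(r):=W_n\Omega^r_{\log}[-r]$. For $r=1$ this complex computes the flat cohomology of $\mu_{p^n}$, and we speak of \textit{flat classes} for every $r$. If $K/k$ is a separable algebraic extension, we write $H^i(X_\kbar,\QZ(r))^K$ for the image of $H^i(X_K,\QZ(r))$ in $H^i(X_\kbar,\QZ(r))$. Let $\calM^i$ be the $F$-isocrystal defined by the $i$-th crystalline cohomology of $X$ on a small enough model of $k$.

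\begin{theo}[Theorem \ref{slope:t}]\label{i-slope:t}
Let $X$ be a smooth projective variety over $k$ and let $i,r\geq 0$. For $K\in\{k,\ks\}$, the group $H^i(X_\kbar,\QZ(r))^K$ is the direct sum of a group of finite exponent and $(\QZ)^{c_K}$, where
\begin{itemize}
\item[(1)] $c_k$ is the dimension of the space of horizontal sections of $\calM^i$ on which Frobenius acts as $p^r$;
\item[(2)] $c_\ks$ is the multiplicity of the slope $r$ in the largest overconvergent subobject of $\calM^i$ whose slopes are all at least $r$.
\end{itemize}
\end{theo}

Part (1) shows that flat and crystalline Tate classes agree in every codimension; the case of divisors is in \cite{DA24} and \cite{LQ24}. Part (2) also applies beyond abelian varieties.

\begin{theo}[Theorem \ref{other:t}]\label{i-other:t}
The group $\Br(X_\ks)[p^\infty]$ has finite exponent in each of the following cases.
\begin{itemize}
\item[(1)] The quotient of $H^2(X_\kbar,\Qlbar(1))$ by the span of the divisor classes is an irreducible $\Gamma_k$-module, and $H^2_\crys(X_\kbar)$ has a slope different from $1$.
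\item[(2)] The variety $X$ is a K3 surface, and the logarithm $N$ of the local monodromy at some place satisfies $N^2\neq 0$ on $H^2(X_\kbar,\Qlbar)$.
\end{itemize}
\end{theo}

We prove no new case of the Tate conjecture over finite fields, so the boundedness of $\Br(X_\ks)^{\Gamma_k}$ for a general variety $X$ remains open.

\spa

The closest earlier results over $\ks$ are in degree one. Finiteness theorems for $A(\ks)[p^\infty]$, which corresponds to $(i,r)=(1,1)$, are due to Voloch \cite{Vol95}, R\"ossler \cite{Ros20}, and D'Addezio \cite[\S5.2]{DA23}. R\"ossler exploits places of bad reduction. D'Addezio uses the minimal slope theorem of \cite{Tsu23} and \cite{DA23}, and we take this idea from him. A related description of the monodromy of an $F$-isocrystal over a formal neighbourhood is given in \cite{DvH22}.

In higher degree two further steps are needed. First, flat classes over $\ks$ are no longer points of a $p$-divisible group, and we have to compare them with crystalline classes directly. For this we use Deligne's canonical splitting of a Lefschetz filtration \cite{Del94}; the degeneration of the crystalline Leray spectral sequence plays a similar role in \cite{Mor19}. Second, $\calM^2$ can have overconvergent subobjects of slope $1$ with infinite monodromy, even when $\End(A_\kbar)=\Z$. We exclude them by proving that the local monodromies of a degenerating abelian variety generate the derived Lie algebra of its monodromy group as an ideal (Proposition \ref{generation:p}). This is an analogue in characteristic $p$ of the fact that a $\Q$-simple group with non-trivial rational unipotent elements has no compact real factor. The proof combines companions with Kronecker's theorem, as is done for unit-root objects in \cite{Kos17}.

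\subsection{Outline of the article}
In \S\ref{prel:s} we collect facts on logarithmic de Rham--Witt cohomology. In \S\ref{comp:s} we compare flat and crystalline classes and prove Theorem \ref{i-slope:t}. In \S\ref{dege:s} we translate the answer into $\ell$-adic terms and study how degenerations constrain slopes. Theorems \ref{i-main:t} and \ref{i-other:t} are proved in \S\ref{main:s}. In \S\ref{divi:s} we prove Theorem \ref{i-formula:t} and show that neither half of condition (a) can be dropped.

\section{Notation}

Throughout, $k$ is a finitely generated field of characteristic $p>0$, with absolute Galois group $\Gamma_k$, and $W:=W(\kbar)$. Varieties are geometrically connected, and $\rho(X)$ is the rank of $\NS(X_\kbar)$. Cohomology is \'etale unless it is marked otherwise or has coefficients in $\mu_{p^n}$, in which case it is fppf. For $K/k$ separable algebraic, a superscript $K$ on a cohomology group of $X_\kbar$ denotes the image of the corresponding group of $X_K$.

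We say that a $p$-primary torsion group $B$ has \textit{corank} $c$ if $p^nB\simeq(\QZ)^c$ for $n\gg0$. Equivalently, $B$ is the direct sum of $(\QZ)^c$ and a group of finite exponent. Groups which have a corank are stable under subgroups, quotients and extensions, and the corank is additive.

An $F$-isocrystal is convergent and $\Qp$-linear, with respect to the absolute Frobenius. We call it, or one of its subobjects, \textit{overconvergent} if it comes from the category of overconvergent $F$-isocrystals. An $F$-isocrystal $\calM$ with constant Newton polygon has a slope filtration \cite{Kat79}. Its first step $S_1(\calM)$ is the part of smallest slope.

\section{Preliminary results}\label{prel:s}

\subsection{}\label{setup:ss}
Let $X$ be a smooth projective variety of dimension $d$ over $k$. We spread it out to a smooth projective morphism $\calX\to S=\Spec(R_0)$, where $S$ is smooth and connected over $\Fp$ with function field $k$. Choose a $p$-adically complete smooth lift $R$ of $R_0$ and a Frobenius lift $\sigma$ on $R$. The module $H^i_\crys(\calX/R)$, with its connection $\nabla$ and its Frobenius $\varphi$, defines an $F$-isocrystal $\calM^i$ on $S$. After shrinking $S$ we may assume that $\hat\Omega^1_R$ is free, that each $H^i_\crys(\calX/R)$ is free modulo $p$-power torsion, and that each $\calM^i$ has constant Newton polygon. We may also assume that each $\calM^i$ is overconvergent, by \cite{Laz16} (see also \cite{Amb23}).

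\spa

For a separable algebraic extension $K/k$, let $C_K$ be the $p$-adic completion of the ind-\'etale $R_{(p)}$-algebra which lifts $K$. It is a complete discrete valuation ring with uniformiser $p$, to which $\sigma$ and the derivations of $R$ extend. There is a unique Frobenius-equivariant map $C_K\to W$ lifting $K\subseteq\kbar$, and it is faithfully flat. We put
$$H^i_K:=H^i_\crys(X_K/C_K)=H^i_\crys(\calX/R)\otimes_RC_K,\qquad H^i_W:=H^i_\crys(X_\kbar/W)=H^i_K\otimes_{C_K}W,$$
and we consider the finite-dimensional $\Qp$-vector spaces
$$T^{i,r}_K:=H^i_K\ip^{\nabla=0,\,\varphi=p^r}\ \subseteq\ V^{i,r}:=H^i_W\ip^{\varphi=p^r}.$$

If $Y$ is $X_K$ or $X_\kbar$, we set
$$R\Gamma(Y,\Zp(r)):=R\varprojlim_nR\Gamma(Y,\Z/p^n(r)),\qquad R\Gamma_\abs(Y):=R\varprojlim_nR\Gamma(Y,W_n\Omega^\bullet).$$
The scheme $X_K$ is a filtered limit of \'etale $\calX$-schemes, and its de Rham--Witt sheaves are the inverse images of those of $\calX$. Hence the local results of \cite{Ill79} apply to it, and $R\Gamma(X_K,W_n\Omega^\bullet)$ is the colimit of the crystalline cohomology complexes of these $\calX$-schemes over $\Z/p^n$. We also have $H^i_\abs(X_\kbar)=H^i_W$. The next two statements are well known over perfect fields, see \cite[\S1]{Mil86}.

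\begin{lemm}\label{fibre:l}
For $Y=X_K$ or $Y=X_\kbar$, the cone of the natural map
$$R\Gamma(Y,\Zp(r))\to\mathrm{fib}\big(\varphi-p^r:R\Gamma_\abs(Y)\to R\Gamma_\abs(Y)\big)$$
has cohomology killed by a power of $p$.
\end{lemm}

\begin{proof}
On the pro-sheaf $W_\bullet\Omega^j$ we have $\varphi=p^jF$. For $j>r$ we write $\varphi-p^r=-p^r(1-p^{j-r}F)$, and for $j<r$ we write $\varphi-p^r=p^jF(1-p^{r-j-1}V)$. The operators in parentheses are invertible, because $pF$ and $V$ induce nilpotent endomorphisms of each $W_n\Omega^j$. Since $FV=VF=p$, in both cases $\varphi-p^r$ has an inverse up to a fixed power of $p$. For $j=r$ we have $\varphi-p^r=p^r(F-1)$, and $F-1$ is an epimorphism of \'etale pro-sheaves with kernel $W_\bullet\Omega^r_{\log}$ by \cite[Thm. I.5.7.2]{Ill79}. We conclude by filtering $W_\bullet\Omega^\bullet$ by degree.
\end{proof}

\begin{coro}\label{geom:c}
The torsion of $H^i(X_\kbar,\Zp(r))$ has finite exponent, and the quotient by it is a lattice $\Lambda\subseteq V^{i,r}$. The maximal divisible subgroup of $H^i(X_\kbar,\QZ(r))$ is $V^{i,r}/\Lambda$, and the quotient by this subgroup has finite exponent.
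\end{coro}

\begin{proof}
By the Dieudonn\'e--Manin classification, the cokernel of $\varphi-p^r$ on each $H^j_W$ has finite exponent, and its kernel is a lattice in $V^{j,r}$ modulo torsion of finite exponent. The first assertion then follows from Lemma \ref{fibre:l}. The exact sequences
$$0\to\Z/p^m(r)\to\Z/p^{m+n}(r)\to\Z/p^n(r)\to0$$
of \cite[\S1.4]{CSS83} give an exact sequence
$$0\to H^i(X_\kbar,\Zp(r))\otimes\QZ\to H^i(X_\kbar,\QZ(r))\to H^{i+1}(X_\kbar,\Zp(r))_{\mathrm{tors}}\to0,$$
which proves the second assertion.
\end{proof}

\begin{lemm}\label{brauer:l}
If $H^2(X_\kbar,\QZ(1))^\ks$ has corank $c$, then $\Br(X_\ks)[p^\infty]$ has corank $c-\rho(X)$.
\end{lemm}

\begin{proof}
Every line bundle on $X_\kbar$ has a power defined over $\ks$. Thus $H^2(X_\kbar,\QZ(1))^\ks$ contains $\NS(X_\kbar)\otimes\QZ$, and by the Kummer sequence the quotient is the image of $\Br(X_\ks)[p^\infty]$ in $\Br(X_\kbar)$. By \cite[Cor. 3.4]{DA24}, the kernel of $\Br(X_\ks)\to\Br(X_\kbar)$ is $H^1_{\mathrm{fppf}}(\ks,\Pic_{X/k})$. This group has finite exponent. Indeed, $\Pic^\circ_{X/k}$ is an extension of a finite group scheme by an abelian variety, and smooth group schemes have no non-trivial torsors over $\ks$.
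\end{proof}

\section{Comparing flat and crystalline classes}\label{comp:s}

We keep the notation of \S\ref{setup:ss} and we fix a separable algebraic extension $K/k$.

\subsection{}\label{KO:ss}
Embed $X_K$ in a projective space $P_n$ over $C_K/p^n$, and let $D_n$ be the divided power envelope. The complex $\calO_{D_n}\otimes\Omega^\bullet_{P_n/(\Z/p^n)}$ computes $R\Gamma(X_K,W_n\Omega^\bullet)$, while the relative de Rham complex computes the crystalline cohomology of $X_K$ over $C_K/p^n$. We filter the first complex by the degree in the differentials of $C_K$, as in \cite{KO68}. This filtration is finite and multiplicative. It is preserved by the Frobenius lift given by $\sigma$ and the $p$-th powers of the coordinates. Taking $R\varprojlim_n$, we get a Frobenius-equivariant spectral sequence
\begin{equation}\label{KO:e}
E_1^{a,b}=H^b_K\otimes_R\hat\Omega^a_R\Rightarrow H^{a+b}_\abs(X_K),\qquad d_1=\nabla.
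\end{equation}
In particular, the edge map $e:H^i_\abs(X_K)\to H^i_K$ takes values in horizontal elements. The same is true at each finite level $n$.

\begin{prop}\label{lift:p}
Every $x\in T^{i,r}_K$ is of the form $e(\tilde x)$, with $\tilde x\in H^i_\abs(X_K)\ip$ and $\varphi(\tilde x)=p^r\tilde x$.
\end{prop}

\begin{proof}
We invert $p$ everywhere. Let $\xi\in H^2_\abs(X_K)$ be the hyperplane class, so that $\varphi(\xi)=p\xi$. Cup product with $\xi$ acts on (\ref{KO:e}). The morphism of isocrystals $\xi^s:\calM^{d-s}\to\calM^{d+s}$ is an isomorphism at a closed point by \cite{KM74}, hence it is an isomorphism. So $\xi^s:E_2^{a,d-s}\to E_2^{a,d+s}$ is bijective for all $a$ and $s$, and (\ref{KO:e}) degenerates at $E_2$ by Deligne's criterion \cite{Del68}.

Consequently $H:=\bigoplus_nH^n_\abs(X_K)\ip$ has a finite increasing filtration $L_\bullet$ by $\varphi$-stable graded subspaces such that
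$$\Gr_j^LH=\bigoplus_aE_2^{a,d+j},\qquad\xi L_j\subseteq L_{j+2},\qquad\xi^s:\Gr^L_{-s}H\xrightarrow{\ \sim\ }\Gr^L_sH.$$
Let $m\geq0$ and let $y\in E_2^{0,d-m}$ be primitive, that is, $\xi^{m+1}y=0$. Following \cite{Del94}, we claim that $y$ has a unique lift $\tilde y\in H^{d-m}$ such that
\begin{equation}\label{normal:e}
\xi^s\tilde y\in L_{s-1}\quad\text{for every }s>m.
\end{equation}

Any lift lies in $L_{-m}$ and satisfies $\xi^{m+1}\tilde y\in L_{m+1}$. Suppose that for some $s>m$ we have $\xi^s\tilde y\in L_s$, and that (\ref{normal:e}) holds for the smaller exponents. Subtracting a suitable element of $L_{-s}\cap H^{d-m}$ we achieve $\xi^s\tilde y\in L_{s-1}$, and then $\xi^{s+1}\tilde y\in L_{s+1}$. The conditions for $t<s$ are preserved, since $\xi^tL_{-s}\subseteq L_{2t-s}\subseteq L_{t-1}$. This proves existence. The difference $z$ of two such lifts lies in $L_{-m-1}$. If $z\in L_{-s}$ with $s>m$, then $\xi^sz\in L_{s-1}$ forces $z\in L_{-s-1}$. Hence $z=0$.

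By uniqueness, $y\mapsto\tilde y$ is $\Qp$-linear and commutes with $\varphi$. Now write the Lefschetz decomposition $x=\sum_j\xi^jy_j$. Each $y_j$ is horizontal and primitive, and $\varphi(y_j)=p^{r-j}y_j$. The class $\tilde x:=\sum_j\xi^j\tilde y_j$ has the required properties.
\end{proof}

\begin{theo}\label{comparison:t}
The maximal divisible subgroup of $H^i(X_\kbar,\QZ(r))^K$ is the image of $T^{i,r}_K$ in $V^{i,r}/\Lambda$. In particular, $H^i(X_\kbar,\QZ(r))^K$ has corank $\dim T^{i,r}_K$.
\end{theo}

\begin{proof}
By Corollary \ref{geom:c}, the group has a corank and its maximal divisible subgroup is the image of a unique $\Qp$-subspace $T'\subseteq V^{i,r}$.

Let $x\in T^{i,r}_K$. By Proposition \ref{lift:p} and Lemma \ref{fibre:l}, a non-zero multiple of $x$ is the image of a class in $H^i(X_K,\Zp(r))$. The reductions of this class modulo all powers of $p$ show that the image of the line $\Qp x$ in $V^{i,r}/\Lambda$ consists of classes defined over $K$. Hence $T_K^{i,r}\subseteq T'$.

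\spa

Conversely, let $x\in T'\cap\Lambda$ and lift it to $x'\in H^i(X_\kbar,\Zp(r))$. Let $M$ be the quotient of $H^i_K$ by its torsion and put $M_W:=M\otimes_{C_K}W$, so that $x\in M_W$. Fix $n\geq1$. The class of $x/p^n$ is defined over $K$. Therefore there are $m\geq n$ and $y\in H^i(X_K,\Z/p^m(r))$ such that the pullback of $y$ to $X_\kbar$ is the reduction of $p^{m-n}x'$. By \S\ref{KO:ss}, the class $y$ gives a horizontal element $y_\crys$ in the middle term of the exact sequence of modules with connection
$$0\to H^i_K/p^m\to H^i_\crys(X_K/(C_K/p^m))\to H^{i+1}_K[p^m]\to0.$$
After extension of scalars to $W$, the element $y_\crys$ lies in the left term, because it becomes the reduction of an element of $H^i_W$. By faithful flatness, $y_\crys\in H^i_K/p^m$. Its image in $M/p^m$ lifts to some $z\in M$ with
$$z\equiv p^{m-n}x\pmod{p^mM_W},\qquad\nabla z\equiv0\pmod{p^m}.$$
Since $M$ is free and $p$ is a uniformiser of both $C_K$ and $W$, we can write $z=p^{m-n}x_n$ with $x_n\in M$. Then $x_n\equiv x$ and $\nabla x_n\equiv0$ modulo $p^n$. As $M$ is complete, the sequence $(x_n)$ converges in $M$, and we get $x\in M$ and $\nabla x=0$. Thus $x\in T_K^{i,r}$.
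\end{proof}

\begin{lemm}\label{generic:l}
The space $T^{i,r}_k$ is the space of horizontal sections of $\calM^i$ over $S$ on which $\varphi=p^r$. The dimension of $T_\ks^{i,r}$ is the rank of the largest subobject of $\calM^i$ which is isoclinic of slope $r$.
\end{lemm}

\begin{proof}
A morphism between the generic fibres of two non-degenerate locally free $F$-crystals on $S$ extends to $S$. Indeed, by \cite[Thm. 1.1]{deJ98} it extends over the local ring at each point of codimension $1$. The $p$-adically complete lifts of these local rings have intersection $R$ in $C_k$, as one sees modulo $p^n$ by induction, using that $R_0$ is normal. This gives the first assertion.

For the second one, we use the equivalence between unit-root $F$-isocrystals and $p$-adic representations of $\pi_1(S)$, \cite[Thm. 2.1]{Cre87}. The generic fibre of the object attached to a representation $T$ is $(T\otimes_\Zp C_\ks)^{\Gamma_k}$, with the connection for which $T$ is horizontal. In particular, a subobject of $\calM^i$ of slope $r$ and rank $c$ gives a subspace of $T_\ks^{i,r}$ of dimension $c$.

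In the other direction, the slope filtration splits canonically over $\kbar$. So $V^{i,r}$ is the representation attached to the graded piece of slope $r$ of $\calM^i$, twisted to have slope $0$. The subspace $T:=T^{i,r}_\ks$ is $\Gamma_k$-stable and $\Gamma_k\to\pi_1(S)$ is surjective, so $T$ defines an $F$-isocrystal $\calN$ of slope $r$ on $S$. The natural map
$$T\otimes_\Zp C_\ks\to H^i_\ks\ip$$
is injective, since it is injective over $W$. It is also horizontal and compatible with $\Gamma_k$ and with Frobenius. Taking $\Gamma_k$-invariants, we embed the generic fibre of $\calN$ in that of $\calM^i$. By the first paragraph this extends to an embedding $\calN\hookrightarrow\calM^i$.
\end{proof}

We now recall the minimal slope theorem, proved by Tsuzuki for curves \cite{Tsu23} and by D'Addezio in general \cite[Thm. 4.1.3]{DA23}.

\begin{theo}[Tsuzuki, D'Addezio]\label{MS:t}
Let $\calM$ be an overconvergent $F$-isocrystal on $S$ with constant Newton polygon. Let $\calN\subseteq\calM$ be a non-zero convergent subobject and let $\overline\calN$ be the smallest overconvergent subobject containing it. Then $S_1(\calN)=S_1(\overline\calN)$.
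\end{theo}

\begin{theo}\label{slope:t}
The corank of $H^i(X_\kbar,\QZ(r))^k$ is the dimension of the space of horizontal sections of $\calM^i$ on which $\varphi=p^r$. The corank of $H^i(X_\kbar,\QZ(r))^\ks$ is the multiplicity of the slope $r$ in the largest overconvergent subobject $\calM^i_{\geq r}\subseteq\calM^i$ with all slopes at least $r$.
\end{theo}

\begin{proof}
Let $\calN$ be the largest subobject of $\calM^i$ which is isoclinic of slope $r$. By Theorem \ref{comparison:t} and Lemma \ref{generic:l}, we only have to show that $\calN$ is the part of slope $r$ of $\calM^i_{\geq r}$. This part is either $0$ or $S_1(\calM^i_{\geq r})$. So it is a subobject of $\calM^i$ and it lies in $\calN$. Conversely, if $\calN\neq0$, then $S_1(\overline\calN)=\calN$ by Theorem \ref{MS:t}. The slopes of $\overline\calN$ are thus at least $r$, and $\calN\subseteq\overline\calN\subseteq\calM^i_{\geq r}$.
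\end{proof}

\section{Slopes and degenerations}\label{dege:s}

\subsection{}\label{l-adic:ss}
Fix a prime $\ell\neq p$. Let $G$ be the Zariski closure of the image of $\Gamma_k$ acting on $H^*(X_\kbar,\Qlbar)$, and let $\frg$ be its Lie algebra. We view representations of $G$ as lisse sheaves on $S$. A \textit{constituent} is a Jordan--H\"older factor, and sums over constituents are taken with multiplicity.

Let $\iota:\Qlbar\to\Qpbar$ be a field isomorphism. The \textit{$\iota$-slopes} of a representation $E$ at a closed point with residue field $\mathbb{F}_q$ are the numbers $v_p(\iota\alpha)/v_p(q)$, where $\alpha$ runs over the eigenvalues of the geometric Frobenius.

\begin{prop}\label{bound:p}
For every $\iota$, the $\iota$-slopes of a constituent $E$ of $H^i(X_\kbar,\Qlbar(r))$ are the same at all closed points of $S$. If $m_0(E)$ denotes the multiplicity of the $\iota$-slope $0$, then
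$$\dim T^{i,r}_\ks\leq\sum_Em_0(E),$$
where $E$ runs over the constituents with no negative $\iota$-slope. Equality holds if $\calM^i$ is semi-simple as an overconvergent $F$-isocrystal.
\end{prop}

\begin{proof}
Every irreducible overconvergent $F$-isocrystal on $S$ with $\Qpbar$-coefficients has an irreducible $\iota$-companion, namely a lisse Weil sheaf whose characteristic polynomials of Frobenius correspond under $\iota$ to those of the isocrystal. This is due to Abe for curves \cite{Abe18}, and to Abe--Esnault \cite{AE19} and Kedlaya \cite{Ked22} in general. By \cite{KM74}, $\calM^i$ and $H^i(X_\kbar,\Qlbar)$ have the same characteristic polynomials, with rational coefficients. By Chebotarev's theorem, the companions of the overconvergent constituents of $\calM^i\otimes\Qpbar$ are therefore the constituents of $H^i(X_\kbar,\Qlbar)$. Subquotients of $\calM^i\otimes\Qpbar$ have constant Newton polygon, which proves the first assertion.

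The twist by $r$ lowers slopes by $r$. So each constituent of $\calM^i_{\geq r}\otimes\Qpbar$ corresponds to some $E$ with no negative $\iota$-slope, and the inequality follows from Theorems \ref{comparison:t} and \ref{slope:t}. If $\calM^i$ is semi-simple, the sum of the irreducible overconvergent subobjects of $\calM^i\otimes\Qpbar$ with slopes at least $r$ accounts for all such $E$. This sum is stable under $\mathrm{Gal}(\Qpbar/\Qp)$, so it equals $\calM^i_{\geq r}\otimes\Qpbar$.
\end{proof}

\begin{lemm}\label{kronecker:l}
Suppose that $G$ is connected. If $E$ is a constituent of $H^{2r}(X_\kbar,\Qlbar(r))$ whose $\iota$-slopes are all $0$ for every $\iota$, then $E$ is trivial.
\end{lemm}

\begin{proof}
By the Weil conjectures, a Frobenius eigenvalue on $E$ is an algebraic number of degree at most $b_{2r}(X)$. It is a unit away from $p$ and its complex conjugates have absolute value $1$. As $\iota$ varies we obtain all the places above $p$, so it is a unit there as well. By Kronecker's theorem it is a root of unity, of order dividing a fixed integer $m$. By Chebotarev's theorem, $g^m$ is unipotent on $E$ for every $g\in G$. The image of $G$ in $\mathrm{GL}(E)$ is then a connected reductive group with no non-trivial torus, hence it is trivial.
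\end{proof}

\subsection{}\label{place:ss}
Let $v$ be a place of $k$ whose inertia group acts unipotently on $H^*(X_\kbar,\Qlbar)$. We write $N_v\in\frg$ for the logarithm of the local monodromy, which is defined up to conjugation and scalars. Choose a smooth model $\bar S$ of $k$ on which $v$ corresponds to a smooth divisor $D$, with $\bar S\setminus D$ open in $S$. Choose also a smooth curve in $\bar S$ meeting $D$ transversally at a general closed point $x_0$, with residue field $\mathbb{F}_q$. The monodromy along $D$ is tame, so by Abhyankar's lemma the local monodromy of this curve at $x_0$ also has logarithm $N_v$. A geometric Frobenius in the decomposition group at $x_0$ gives an element $F_v\in G$ such that
$$F_vN_vF_v^{-1}=q^{-1}N_v.$$
We grade every representation of $G$ by the $\iota$-slopes of the eigenvalues of $F_v$. The operator $N_v$ lowers this grading by $1$. The proof of the next lemma is Deligne's integrality argument \cite{Del73}, applied to one $p$-adic valuation at a time.

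\begin{lemm}\label{boundary:l}
Let $E$ be a representation of $G$ whose $\iota$-slopes at all closed points of $S$ lie in an interval $[a,b]$. Then the $\iota$-slopes of $F_v$ on $E$ lie in $[a,b]$. In particular, if $N_v^m\neq0$ on $E$, then $b-a\geq m$.
\end{lemm}

\begin{proof}
By duality it is enough to prove the lower bound. The graded piece of smallest slope is killed by $N_v$, so we only need to bound the slopes on the inertia invariants at $x_0$.

Let $U\subseteq S$ be a dense affine open of the chosen curve, let $\mathbb{F}_{q_0}$ be its field of constants, and let $\bar U$ be its base change to $\bar{\mathbb{F}}_{q_0}$. We normalise the valuation by $v_p(q_0)=1$. The Frobenius eigenvalues on $H^0(\bar U,E)$ and on $H^2_c(\bar U,E)$ have valuation at least $a$, since these are a subspace of a stalk of $E$ and a quotient of a stalk of $E(-1)$. By the Euler product, the coefficient of $t^n$ in $L(U,E,t)$ has valuation at least $an$. The same bound then holds for the polynomial
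$$\det(1-tF\mid H^1_c(\bar U,E))=L(U,E,t)\det(1-tF\mid H^2_c(\bar U,E)).$$
Thus the eigenvalues on $H^1_c(\bar U,E)$ have valuation at least $a$. We conclude by the exact sequence
$$H^0(\bar U,E)\to\bigoplus_xE^{I_x}\to H^1_c(\bar U,E),$$
where $x$ runs over the points at infinity of $\bar U$ and $I_x$ is the inertia group at $x$.
\end{proof}

\subsection{}\label{abelian:ss}
In the rest of this section $X=A$ is an abelian variety and $V:=H^1(A_\kbar,\Qlbar)$. We enlarge $k$ by a finite separable extension so that $G$ is connected, all endomorphisms of $A_\kbar$ are defined over $k$, and $A$ has semi-abelian reduction at the places under consideration. By the theorem of Tate, Zarhin and Mori (see \cite[Chap. XII]{MB85}), the group $G$ is reductive and its commutant in $\End(V)$ is the image of $\End(A)_\Qlbar$. Moreover, the trivial representation has multiplicity $\rho(A)$ in $H^2(A_\kbar,\Qlbar(1))$. The nilpotent elements $N_v$ lie in the derived algebra $\frg^\der$.

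\begin{prop}\label{generation:p}
Let $\Sigma$ be a set of places of semi-abelian reduction such that every simple factor of $A$ has non-zero toric part at some $v\in\Sigma$. Then the elements $N_v$, for $v\in\Sigma$, generate $\frg^\der$ as an ideal.
\end{prop}

\begin{proof}
Suppose not. Then there is a simple ideal $\frh\subseteq\frg^\der$ in which every $N_v$ has component $0$. Since $V$ is faithful, there are a simple factor $B$ of $A$ and an irreducible summand $V'\subseteq H^1(B_\kbar,\Qlbar)$ on which $\frh$ acts non-trivially. Choose $v\in\Sigma$ at which $B$ has non-zero toric part.

We first check that $N_v\neq0$ on $V'$. The summand $V'$ is the image of a non-zero idempotent $\epsilon\in\End(B)_\Qlbar$. The image of $N_v$ on $H^1(B_\kbar,\Qlbar)$ is $\Hom(Y,\Qlbar)$, where $Y\neq0$ is the lattice of periods of $B$ at $v$, and this identification is compatible with endomorphisms. As $Y_\Q$ is a non-zero free module over the division algebra $\End(B)_\Q$, the algebra $\End(B)_\Qlbar$ acts faithfully on $\Hom(Y,\Qlbar)$. So $\epsilon N_v\neq0$.

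\spa

Let $E_2\subseteq\End(V')$ be the associative algebra generated by $\frh$ and let $E_1$ be its commutant. Since $V'$ is an irreducible $\frg$-module, it is a tensor product $V_1\otimes V_2$, where $V_2$ is an irreducible $\frh$-module and the complementary ideal acts through $V_1$. We have $E_j=\End(V_j)$. Both algebras are $G$-stable, and
$$\End(V')=E_1\otimes E_2$$
as representations of $G$. These are summands of $V\otimes V(1)\subseteq H^2((A\times A)_\kbar,\Qlbar(1))$, so they have constant $\iota$-slopes by Proposition \ref{bound:p}.

Fix any $\iota$ and let $s_j\geq0$ be the largest $\iota$-slope of $E_j$. The slopes of $V$ lie in $[0,1]$, so those of $\End(V')$ are at most $1$. This gives
$$s_1+s_2\leq1.$$
On the other hand, $N_v$ acts on $V'$ through a non-zero nilpotent endomorphism of $V_1$. By the representation theory of $\mathfrak{sl}_2$, we have $N_v^2\neq0$ on $\End(V_1)=E_1$. The slopes of the self-dual representation $E_1$ lie in $[-s_1,s_1]$, so Lemma \ref{boundary:l} yields $s_1\geq1$. Hence $s_2=0$, and all the $\iota$-slopes of $E_2$ are $0$.

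This holds for every $\iota$. By Lemma \ref{kronecker:l}, the reductive group $G$ acts trivially on $E_2$. This is absurd, because $E_2$ contains the adjoint representation of $\frh$.
\end{proof}

\begin{prop}\label{negative:p}
Suppose that $A$ satisfies condition \textup{(a)} or \textup{(b)} of Theorem \ref{i-main:t}. Then, for every $r$ and every $\iota$, each non-trivial constituent of $H^{2r}(A_\kbar,\Qlbar(r))$ has a negative $\iota$-slope.
\end{prop}

\begin{proof}
Let $E$ be a constituent with no negative $\iota$-slope. We show that it is trivial.

Assume (a). An element $z$ of the connected centre $Z$ of $G$ lies in the centre of $\End(A)_\Qlbar$, on which the Rosati involution is the identity. As $z$ is a symplectic similitude, $z^2$ is a scalar. Every element of the torus $Z$ is a square, so $Z$ consists of scalars, and these act trivially on $H^{2r}(A_\kbar,\Qlbar(r))$. Thus $E$ is a representation of the connected semi-simple group $G/Z$, and $\det E$ is trivial. The $\iota$-slopes of $E$ then add up to $0$, so they all vanish. By Lemma \ref{boundary:l}, every $N_v$ acts on $E$ as $0$. By Proposition \ref{generation:p}, so does $\frg^\der$, and $E$ is trivial.

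\spa

Assume (b), and let $v$ be a place of toric reduction. Since the point $x_0$ of \S\ref{place:ss} is general, the restriction of $A$ to the chosen curve has toric reduction at $x_0$. So $V=V^0\oplus V^1$, where the eigenvalues of $F_v$ on $V^j$ are $q^j$ times roots of unity, and $N_v:V^1\to V^0$ is bijective. It follows that on $(\bigwedge^{2r}V)(r)$ the operator $N_v^{2j}$ maps the part of slope $j$ isomorphically onto the part of slope $-j$, for every $j\geq 0$. The direct summand $E$ inherits this property.

By Lemma \ref{boundary:l}, $F_v$ has no negative slope on $E$. Therefore all its slopes on $E$ are $0$. So $N_v$ acts on $E$ as $0$, and the eigenvalues of $F_v$ on $E$ are roots of unity. By Proposition \ref{generation:p} applied to $\Sigma=\{v\}$, the representation $E$ is a character of $G$. By \cite[Prop. 1.3.4]{Del80}, it is the product of a character of finite order and a character coming from the field of constants. Its value at $F_v$ is a root of unity, so it has finite order. Since $G$ is connected, it is trivial.
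\end{proof}

\section{Main results}\label{main:s}

We can now prove the boundedness theorem, together with the flat Tate conjecture over $\ks$.

\begin{theo}\label{main:t}
Let $A$ be an abelian variety over $k$ satisfying condition \textup{(a)} or \textup{(b)} of Theorem \ref{i-main:t}.
\begin{itemize}
\item[(1)] The group $\Br(A_\ks)[p^\infty]$ has finite exponent. It is finite if $H^2(A_\kbar,W\calO)$ is a finite $W$-module.
\item[(2)] The map $c_1:\NS(A_\kbar)_\Zp\to\varprojlim_nH^2(A_\kbar,\mu_{p^n})^\ks$ is an isomorphism.
\item[(3)] The map $\End(A_\ks)_\Zp\to\End(A_\ks[p^\infty])$ is an isomorphism.
\end{itemize}
\end{theo}

\begin{proof}
The statements only depend on $A_\ks$, so we may enlarge $k$ as in \S\ref{abelian:ss}. By Propositions \ref{bound:p} and \ref{negative:p}, the dimension of $T_\ks^{2,1}$ is at most the multiplicity of the trivial representation in $H^2(A_\kbar,\Qlbar(1))$, which is $\rho(A)$. Hence
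\begin{equation}\label{TNS:e}
T^{2,1}_\ks=\NS(A_\kbar)_\Qp.
\end{equation}
By Theorem \ref{comparison:t} and Lemma \ref{brauer:l}, the group $\Br(A_\ks)[p^\infty]$ has corank $0$, which means that it has finite exponent. It embeds in $\Br(A_\kbar)$ by \cite[Cor. 3.4]{DA24}. If $H^2(A_\kbar,W\calO)$ is finite over $W$, then $\Br(A_\kbar)[p^n]$ is finite for every $n$, as shown in the proof of [\textit{ibid.}, Thm. 5.2]. This proves (1).

\spa

As $\Pic_{A/k}$ is smooth, every class in $\NS(A_\kbar)$ comes from a line bundle on $A_\ks$. Together with the injectivity of $\Br(A_\ks)\to\Br(A_\kbar)$, this gives exact sequences
$$0\to\NS(A_\kbar)/p^n\to H^2(A_\kbar,\mu_{p^n})^\ks\to\Br(A_\ks)[p^n]\to0.$$
The limit of the groups on the right is $0$ by (1), and we obtain (2).

\spa

For (3), note that $A\times A$ satisfies the same hypothesis as $A$. By \cite{BBM82}, $H^1_\ks$ is the value at $C_\ks$ of the Dieudonn\'e crystal of $A_\ks[p^\infty]$. So an endomorphism $u$ of $A_\ks[p^\infty]$ induces a horizontal endomorphism of $H^1_\ks$ which commutes with $\varphi$. By means of a polarisation defined over $k$ and the K\"unneth formula, we regard it as an element of the space $T_\ks^{2,1}$ of $A\times A$. This assignment is $\Gamma_k$-equivariant, and it is injective by Dieudonn\'e theory over $\kbar$.

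By (\ref{TNS:e}) applied to $A\times A$, and because all endomorphisms of $A_\kbar$ are defined over $k$, the group $\Gamma_k$ acts trivially on the target. So $u$ is Galois-invariant, and it descends to $k$ on each $A[p^n]$. By \cite[Thm. 2.6]{deJ98}, it lies in $\End(A)_\Zp$.
\end{proof}

The same argument works for cycles of any codimension.

\begin{coro}\label{higher:c}
Let $A$ be as in Theorem \ref{main:t}, with $k$ enlarged as in \S\ref{abelian:ss}. The corank of $H^{2r}(A_\kbar,\QZ(r))^\ks$ is at most $t:=\dim H^{2r}(A_\kbar,\Q_\ell(r))^{\Gamma_k}$. If the $\ell$-adic Tate conjecture holds for $A$ in codimension $r$, the cokernel of the cycle class map
$$\CH^r(A_\ks)\otimes\QZ\to H^{2r}(A_\kbar,\QZ(r))^\ks$$
has finite exponent.
\end{coro}

\begin{proof}
The bound follows from Theorem \ref{comparison:t} and Propositions \ref{bound:p} and \ref{negative:p}. Since $G$ is reductive, the Tate classes of codimension $r$ and $d-r$ are in perfect duality. If the former are algebraic then so are the latter, by the Lefschetz standard conjecture for abelian varieties \cite{Kle68}. There are then $t$ numerically independent cycles of codimension $r$. Their crystalline classes are linearly independent over $\Qp$, and they are the images of the logarithmic cycle classes \cite{Gro85}. So the image of the cycle class map has corank at least $t$.
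\end{proof}

The hypothesis holds, for instance, for all powers of a degenerating abelian variety with monodromy group $\mathrm{GSp}_{2d}$, since their Tate classes are generated by divisors. For the Tate conjecture on abelian fourfolds, see the recent preprint \cite{BJ26}. We now turn to other varieties.

\begin{theo}\label{other:t}
Let $X$ be a smooth projective variety over $k$ satisfying condition \textup{(1)} or \textup{(2)} of Theorem \ref{i-other:t}. Then $\Br(X_\ks)[p^\infty]$ has finite exponent.
\end{theo}

\begin{proof}
Put $H:=H^2(X_\kbar,\Qlbar(1))$. By Proposition \ref{bound:p}, Theorem \ref{comparison:t} and Lemma \ref{brauer:l}, it suffices to show that the constituents of $H$ with no negative $\iota$-slope have total dimension $\rho(X)$.

In case (1), the slopes of $H$ are not all $0$, and they are symmetric about $0$ by the hard Lefschetz theorem and Poincar\'e duality. So one of them is negative. It has to occur in the irreducible quotient by the divisor classes, and the claim follows.

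\spa

In case (2), we enlarge $k$ so that $G$ is connected and the inertia at the given place $v$ acts unipotently. The representation $H$ is geometrically semi-simple by \cite[Thm. 3.4.1]{Del80}. Hence $N_v^2\neq0$ on some constituent $E_0$. For every $\iota$, the $\iota$-slopes of $H$ lie in $[-1,1]$, so Lemma \ref{boundary:l} shows that both $-1$ and $1$ are slopes of $E_0$. Thus the K3 surface $X$ is ordinary and the remaining twenty slopes are $0$. By Lemma \ref{kronecker:l}, all the other constituents are trivial.

It remains to count them. The Tate conjecture holds for $X$ by \cite{MP15}, \cite{KMP16} and \cite{IIK21}, so the orthogonal complement of the divisor classes in $H$ has no non-zero $\Gamma_k$-invariant vector. By geometric semi-simplicity, a trivial constituent of this complement would give an eigenvalue $1$ of Frobenius on its geometric invariants, hence an invariant vector. Therefore the trivial representation has multiplicity $\rho(X)$ in $H$.
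\end{proof}

Case (1) applies to the generic surface of any degree at least $4$ in $\mathbb{P}^3$. Its primitive cohomology is absolutely irreducible \cite[\S4]{Del80}, and it is ordinary \cite{Ill90} with $p_g>0$.

\section{Divisible classes over the separable closure}\label{divi:s}

\subsection{}\label{example:ss}
We begin with the simplest case in which boundedness fails. Let $A=B\times B_0$, where $B$ is a non-isotrivial elliptic curve and $B_0$ is an ordinary elliptic curve defined over a finite field. Over $\ks$, the group $\QZ$ is a quotient of $B[p^\infty]$ and a direct summand of $B_0[p^\infty]$. The composition is a non-zero homomorphism $B_\ks[p^\infty]\to B_{0,\ks}[p^\infty]$, although $B$ and $B_0$ are not isogenous.

On the $\ell$-adic side, $H^1(B_\kbar)\otimes H^1(B_{0,\kbar})(1)$ is the sum of two irreducible representations, with $\iota$-slopes $\{-1,0\}$ and $\{0,1\}$. The homomorphism above corresponds to the slope $0$ of the second one. The following theorem says that all divisible classes arise from constituents of this kind.

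\begin{theo}\label{formula:t}
Let $A$ be an abelian variety over $k$ with connected $\ell$-adic monodromy group. For every $\iota$, the corank of $\Br(A_\ks)[p^\infty]$ is
$$\sum_Em_0(E),$$
where $E$ runs over the non-trivial constituents of $H^2(A_\kbar,\Qlbar(1))$ with no negative $\iota$-slope. In particular, $\Br(A_\ks)[p^\infty]$ has finite exponent if and only if no non-trivial constituent has smallest $\iota$-slope equal to $0$.
\end{theo}

\begin{proof}
The overconvergent $F$-isocrystal $\calM^1$ is semi-simple, because it is pure, hence geometrically semi-simple, and Frobenius acts semi-simply on its fibres at closed points (see \cite[\S3.5]{DA20} and \cite[\S5.1]{DA23}). So $\calM^2=\bigwedge^2\calM^1$ is semi-simple, and equality holds in Proposition \ref{bound:p}. The trivial constituents contribute $\rho(A)$ to the sum. The formula then follows from Theorem \ref{comparison:t} and Lemma \ref{brauer:l}.
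\end{proof}

For the surface of \S\ref{example:ss} the corank is $1$. We end with two simple abelian varieties, each of which violates one half of condition (a).

\begin{exam}
Let $A$ be an ordinary abelian fourfold with $\frg^\der=\mathfrak{sl}_2^3$, acting on $V$ by the tensor product $V_1\otimes V_2\otimes V_3$ of the standard representations. This is the case for the generic fibre of a generically ordinary reduction of one of Mumford's families \cite{Mum69}. We have $\End(A_\kbar)=\Z$ and
$$H^2(A_\kbar,\Qlbar(1))=\Qlbar\oplus\bigoplus_{i<j}\mathrm{ad}(V_i)\otimes\mathrm{ad}(V_j).$$
Since $V$ has only two slopes, exactly one of the $\mathrm{ad}(V_j)$ has a non-zero $\iota$-slope. Hence exactly one of the three non-trivial constituents has no negative slope, and all its slopes are $0$. By Theorem \ref{formula:t}, the corank of $\Br(A_\ks)[p^\infty]$ is $9$. So the degeneration hypothesis cannot be dropped.
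\end{exam}

\begin{exam}
Let $p\equiv1\pmod3$ and let $A$ be the Jacobian of the curve $y^3=x(x-1)(x-s)(x-t)$ over $\Fp(s,t)$. It is ordinary, and $\frg^\der=\mathfrak{sl}_3$ by \cite{AP07}. We have $V=V'\oplus V'^\vee(-1)$, where $V'$ is irreducible of dimension $3$ with $\iota$-slopes $0,1,1$. In particular, $A$ is geometrically simple with endomorphism algebra $\Q(\zeta_3)$. It degenerates when three of the finite branch points come together.

The non-trivial constituents of $H^2(A_\kbar,\Qlbar(1))$ are $\mathrm{ad}(V')$, the representation $(\bigwedge^2V')(1)$, and its dual. Only the second one has no negative slope, and its slopes are $0,0,1$. Hence $\Br(A_\ks)[p^\infty]$ has corank $2$. So the hypothesis on the centre cannot be dropped either.
\end{exam}

\end{document}
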